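\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{yhmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathbf{T}}

\title[Transport-entropy inequalities without conjugation invariance]
{Transport-entropy inequalities for random permutations without conjugation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Samson attached to every $\ell$-local base of a permutation group a class of probability measures generated by independent choices. He proved a dimension-free weak transport-entropy inequality, which implies Talagrand's convex-hull inequality, for the members of this class that satisfy a symmetry assumption. We show that the assumption can be dropped for all $\ell$-local bases if and only if $\ell=2$. In particular, every Chinese restaurant process with independent, arbitrarily distributed choices satisfies the inequality with an absolute constant, whereas on the alternating group with a $3$-local base the constant may grow like a power of $n$. For arbitrary $\ell$-local bases we prove the inequality with a constant of order $\min(\ell\sqrt n,n)$. This order is optimal up to a factor $n^{O(1/\ell)}$, and hence up to an absolute factor when $\ell\geq\log n$.
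\end{abstract}

\maketitle

\section{Introduction}

Write $S_n$ for the group of permutations of $[n]:=\{1,\ldots,n\}$. Talagrand's convex-hull functional is defined, for $\sigma\in S_n$ and a non-empty set $A\subset S_n$, by
\[
f(\sigma,A):=\inf_{p}\sum_{a=1}^n p\big(\{\tau:\tau(a)\neq\sigma(a)\}\big)^2,
\]
where $p$ ranges over the probability measures on $A$. Under the uniform law $\mu_o$, it obeys a bound in which $n$ does not appear.

\begin{theorem}\cite{Tal95}\label{thm:tal}
Every non-empty set $A\subset S_n$ satisfies
\[
\int e^{f(\sigma,A)/16}\,d\mu_o(\sigma)\leq\frac1{\mu_o(A)}.
\]
\end{theorem}

McDiarmid \cite{McD02} treated products of symmetric groups, and Luczak and McDiarmid \cite{LM03} the uniform law on an \emph{$\ell$-local} group. To define these groups, let $\supp(\sigma)$ be the set of points moved by $\sigma$, and let $\deg(\sigma):=|\supp(\sigma)|$. A group $G\subset S_n$ is $\ell$-local when, given $\sigma\in G$ and $a\in[n]$, one can find $\tau\in G$ of degree at most $\ell$ with $\tau(a)=\sigma(a)$ and $\supp(\tau)\subset\supp(\sigma)$.

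Samson \cite{Sam17} strengthened these results to transport-entropy inequalities and went beyond uniform laws. We work in his framework, which we now recall. Given a group $G\subset S_n$, let $G_j$ be the subgroup fixing each of $j+1,\ldots,n$, and let $O_j\subset[j]$ be the orbit of $j$ under $G_j$. The number of indices $j$ with $O_j\neq\{j\}$ is denoted by $K_n$, so that $K_n\leq n-1$. Throughout, $\ell\geq2$.

\begin{definition}\cite{Sam17}
An $\ell$-local base of $G$ is a family $\cT=(t_{i,j})$, $2\leq j\leq n$, $i\in O_j$, such that
\[
t_{i,j}\in G_j,\qquad t_{i,j}(i)=j,\qquad \deg(t_{i,j})\leq\ell,\qquad t_{j,j}=\mathrm{id}.
\]
\end{definition}

By \cite[Lemma 1.1]{Sam17}, the map
\[
U_\cT:O_2\times\cdots\times O_n\to G,\qquad (i_2,\ldots,i_n)\mapsto t_{i_2,2}\,t_{i_3,3}\cdots t_{i_n,n},
\]
is a bijection. (Products act from right to left.) The class $\cM_\cT$ consists of the images under $U_\cT$ of all product probability measures $\hat\nu_2\otimes\cdots\otimes\hat\nu_n$. It contains the uniform law on $G$.

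The basic example is $G=S_n$ with the $2$-local base of transpositions $t_{i,j}=(i\ j)$. We then write $\cM$ for $\cM_\cT$. A measure in $\cM$ is the law of a Chinese restaurant process in which customer $j$ sits next to customer $i<j$ with probability $\hat\nu_j(i)$ and opens a new table with probability $\hat\nu_j(j)$. The Ewens distribution of parameter $\theta$ corresponds to $\hat\nu_j$ proportional to $(1,\ldots,1,\theta)$.

For probability measures $\nu_1,\nu_2$ on $G$, consider the two weak transport costs (see \cite{Mar96,GRST17})
\begin{align*}
\widetilde T_2(\nu_2|\nu_1)&:=\inf\ \E\Big[\E\big[d_H(X,Y)\,\big|\,X\big]^2\Big],\\
\wideparen{T}_2(\nu_2|\nu_1)&:=\inf\ \E\sum_{a=1}^n\PP\big(X(a)\neq Y(a)\,\big|\,X\big)^2 .
\end{align*}
Here $d_H(\sigma,\tau):=\deg(\sigma\tau^{-1})$ is the Hamming distance, and both infima are over couplings $(X,Y)$ with $X\sim\nu_1$ and $Y\sim\nu_2$. With $H(\cdot|\mu)$ the relative entropy, we abbreviate
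\[
\cH_\mu(\nu_1,\nu_2):=\Big(\sqrt{H(\nu_1|\mu)}+\sqrt{H(\nu_2|\mu)}\Big)^2 .
\]
We say that \emph{$\mu$ satisfies $\TT(C)$} if
\begin{equation}\label{eq:T}
\wideparen{T}_2(\nu_2|\nu_1)\leq C\,\cH_\mu(\nu_1,\nu_2)\qquad\text{for all }\nu_1,\nu_2 .
\end{equation}
The main theorem of \cite{Sam17} contains the following statements.

\begin{theorem}\cite[Theorem 1.3]{Sam17}\label{thm:sam}
Let $\cT$ be an $\ell$-local base of $G$, and let $\mu\in\cM_\cT$.
\begin{enumerate}
\item[(a)] For all $\nu_1,\nu_2$, $\ \widetilde T_2(\nu_2|\nu_1)\leq2(2\ell-1)^2K_n\,\cH_\mu(\nu_1,\nu_2)$.
\item[(b)] If $G$ is $\ell$-local and $\mu$ is uniform, then $\mu$ satisfies $\TT(4(\ell-1)^2+4)$. If $G$ is normal in $S_n$ and
\begin{equation}\label{eq:inv}
\mu(\sigma)=\mu(\sigma^{-1})=\mu(t^{-1}\sigma t)\qquad\text{for all }\sigma\in G,\ t\in S_n,
\end{equation}
then $\mu$ satisfies $\TT(16(\ell-1)^2+4)$.
\end{enumerate}
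\end{theorem}

Part (a) covers the whole class $\cM_\cT$, but only part (b) is dimension-free, and its assumptions are restrictive. Indeed, if $\mu\in\cM$ has full support and satisfies \eqref{eq:inv}, the ratio $\hat\nu_j(i)/\hat\nu_j(j)=\mu((i\ j))/\mu(\mathrm{id})$ is the same for all $i<j$, so $\mu$ is an Ewens distribution. This leaves one free parameter out of $n(n-1)/2$.

Among related results, Paulin \cite{Pau14} proved the convex-hull inequality under a Dobrushin condition, Sambale and Sinulis \cite{SS21} derived it for $\mu_o$ from a modified logarithmic Sobolev inequality, and Samson \cite{Sam22} improved the constant of \cite{Sam17} on slices of the cube. To our knowledge, no dimension-free bound was available for the full class $\cM$.

Our main theorem removes the symmetry assumptions from Theorem \ref{thm:sam}(b). Call a base $\cT$ \emph{cyclic} if, for every $j$ and all distinct $i,i'\in O_j$, the permutation $t_{i,j}^{-1}t_{i',j}$ has exactly one non-trivial cycle. Every $2$-local base is cyclic, because these permutations are then transpositions or $3$-cycles.

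\begin{theorem}\label{thm:main}
Let $\cT$ be an $\ell$-local base of a group $G\subset S_n$, and let $\mu$ be any measure in $\cM_\cT$.
\begin{enumerate}
\item[(a)] If $\ell=2$, and in particular if $\mu\in\cM$, then $\mu$ satisfies $\TT(1350)$. More generally, if $\cT$ is cyclic, then $\mu$ satisfies $\TT\big(50(2\ell-1)^3\big)$.
\item[(b)] In all cases, $\mu$ satisfies $\TT\big(\min\{12(2\ell-1)\sqrt{K_n},\,2n\}\big)$.
\end{enumerate}
\end{theorem}

One might hope for a constant depending only on $\ell$ for every base. The next theorem shows that this fails from $\ell=3$ on, and that part (b) is close to optimal.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,c'>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all large $n$, the alternating group on $[n]$ has a $3$-local base $\cT$ and a measure $\mu\in\cM_\cT$ which satisfies $\TT(C)$ only if $C\geq c\,n^{1/11}$.
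\item[(b)] For all $2\leq\ell\leq n$, there is an abelian group $G\subset S_n$ with an $\ell$-local base whose uniform law satisfies $\TT(C)$ only if
\[
C\geq c\,n^{-c'/\ell}\min(\ell\sqrt n,n).
\]
\end{enumerate}
\end{theorem}

\textbf{Comments:}
\begin{itemize}
\item Let $\mathcal C_\ell(n)$ be the least $C$ such that $\TT(C)$ holds for all $\mu\in\cM_\cT$ and all $\ell$-local bases $\cT$ of subgroups of $S_n$. By the two theorems, $\mathcal C_\ell(n)$ is bounded in $n$ if and only if $\ell=2$, and
\[
c\,n^{-c'/\ell}\leq\frac{\mathcal C_\ell(n)}{\min(\ell\sqrt n,n)}\leq24,\qquad 2\leq\ell\leq n .
\]
This determines $\mathcal C_\ell(n)$ up to an absolute factor for $\ell\geq\log n$. For a fixed $\ell\geq3$ we do not find the exact exponent of $n$; our upper and lower exponents differ by $O(1/\ell)$.

\item The alternating group is normal in $S_n$ and $3$-local. So the assumptions on $\mu$ cannot simply be deleted from either statement of Theorem \ref{thm:sam}(b). Theorem \ref{thm:lower}(b) shows in addition that, for the uniform law, $\ell$-locality cannot be replaced by the existence of an $\ell$-local base. The convex-hull inequality itself fails in these examples, see Lemma \ref{lem:sep}.

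\item We make no claim of optimality for the number $1350$. For Ewens distributions, Theorem \ref{thm:sam} gives a better value.

\item Theorem \ref{thm:main}(a) is not a direct consequence of the inequality of Marton and Dembo for product measures \cite{Mar96,Dem97}. A change of one choice $i_j$ alters few values $\sigma(a)$, but one value may be sensitive to many choices. The induction in \cite{Tal95,LM03,Sam17} uses the invariance of $\mu$, which is not available here. Instead, we reduce the problem to fair binary choices and run Marton's coupling in an adaptive order. An energy estimate shows that there is always an unexposed choice whose affected values are sensitive, on average, to few other unexposed choices.
\end{itemize}

As in \cite{Sam17}, inequality \eqref{eq:T} has two standard consequences. The first one extends Theorem \ref{thm:tal} to the whole class $\cM$.

\begin{corollary}\label{cor:hull}
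Let $\mu$ satisfy $\TT(C)$; for instance, let $\mu\in\cM$ and $C=1350$. Then, for $\mu(A)>0$ and $0<\gamma<1$,
\[
\int e^{\gamma f(\sigma,A)/C}\,d\mu(\sigma)\leq\mu(A)^{-\gamma/(1-\gamma)} .
\]
\end{corollary}

The second one concerns configuration functions. We write $\mu(g):=\int g\,d\mu$.

\begin{corollary}\label{cor:dev}
Let $\mu$ satisfy $\TT(C)$. Let $g:G\to\R$ and $\alpha:G\to\R_+^n$ be such that
\[
g(\sigma)-g(\tau)\leq\sum_{a=1}^n\alpha_a(\sigma)\ind_{\sigma(a)\neq\tau(a)},\qquad\sigma,\tau\in G .
\]
Then, for $u>0$,
\[
\mu\big(g\leq\mu(g)-u\big)\leq\exp\left(-\frac{u^2}{C\mu(|\alpha|_2^2)}\right).
\]
If moreover $|\alpha|_2^2\leq V+Mg$ for some constants $V,M\geq0$, then
\[
\mu\big(g\geq\mu(g)+u\big)\leq\exp\left(-\frac{u^2}{C(V+M\mu(g)+Mu)}\right).
\]
\end{corollary}

\textbf{Comments and examples:} The following bounds now hold for every $\mu\in\cM$, with $C=1350$. The first two examples are those treated in \cite{Sam17} under the assumptions of Theorem \ref{thm:sam}(b).
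\begin{itemize}
\item Let $g(\sigma)=\varphi(x_{\sigma(1)},\ldots,x_{\sigma(n)})$, where $x\in[0,1]^n$ and $\varphi:\R^n\to\R$ is convex and $1$-Lipschitz. The absolute values of the coordinates of a subgradient give $|\alpha|_2\leq1$. Hence $\mu(|g-\mu(g)|\geq u)\leq2e^{-u^2/C}$.
\item Let $g$ count the cycles of length $k$, and let $\alpha$ be the indicator of their union. Then $|\alpha|_2^2=kg$.
\item Let $g$ be the length of a longest increasing subsequence, and let $\alpha$ be the indicator of one such subsequence. Then $|\alpha|_2^2=g$, so the fluctuations of $g$ are at most of order $\sqrt{\mu(g)}$. Theorem \ref{thm:sam}(a) gives the order $\sqrt n$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:hull}]
Let $\mu_A:=\mu(\cdot\,|A)$, so that $H(\mu_A|\mu)=-\log\mu(A)$. For every probability measure $\nu$,
\[
\int f(\sigma,A)\,d\nu(\sigma)\leq\wideparen{T}_2(\mu_A|\nu)\leq C\left(\frac{H(\nu|\mu)}{\gamma}-\frac{\log\mu(A)}{1-\gamma}\right).
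\]
Now use $\log\mu(e^h)=\sup_\nu\{\nu(h)-H(\nu|\mu)\}$ with $h=\gamma f(\cdot,A)/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dev}]
Integrating the assumption against an optimal coupling and applying the Cauchy--Schwarz inequality, we obtain
\[
\nu_1(g)-\nu_2(g)\leq\big(C\,\nu_1(|\alpha|_2^2)\,\cH_\mu(\nu_1,\nu_2)\big)^{1/2}.
\]
Let $A$ be the event to be bounded; we may assume $\mu(A)>0$. The first bound follows with $(\nu_1,\nu_2)=(\mu,\mu_A)$. For the second one, take $(\nu_1,\nu_2)=(\mu_A,\mu)$ and put $s:=\mu_A(g)-\mu(g)\geq u$. This gives
\[
-C\log\mu(A)\geq \frac{s^2}{V+M\mu(g)+Ms},
\]
and the right-hand side increases with $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It is convenient to work on the space of choices. Let $E$ be a finite set and let $F=(F_1,\ldots,F_n)$ be a family of functions on $E$. For probability measures $\nu_1,\nu_2$ on $E$, set
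\[
T_F(\nu_2|\nu_1):=\inf\ \E\sum_{a=1}^n\PP\big(F_a(X)\neq F_a(Y)\,\big|\,X\big)^2,
\]
where again $X\sim\nu_1$ and $Y\sim\nu_2$. We write $\TT_F(C)$ for property \eqref{eq:T} with $T_F$ in place of $\wideparen{T}_2$. When $E=O_2\times\cdots\times O_n$ and $F_a(x)=U_\cT(x)(a)$, the bijection $U_\cT$ identifies $\TT_F(C)$ with $\TT(C)$.

We use two standard facts. First, by Jensen's inequality, the expectation defining $T_F$ can only increase if one conditions on more than $X$. Second,
\begin{equation}\label{eq:triangle}
T_F(\nu_3|\nu_1)^{1/2}\leq T_F(\nu_2|\nu_1)^{1/2}+T_F(\nu_3|\nu_2)^{1/2}.
\end{equation}
To see this, glue two couplings into a Markov chain $X,Y,Z$. Then $\PP(F_a(X)\neq F_a(Z)|X)$ is at most
\[
\PP\big(F_a(X)\neq F_a(Y)\,\big|\,X\big)+\E\big[\PP(F_a(Y)\neq F_a(Z)\,|\,Y)\,\big|\,X\big],
\]
and \eqref{eq:triangle} follows from the inequalities of Minkowski and Jensen.

Part (a) rests on three lemmas. The first one reduces product measures to fair binary choices. It relies on the classical device of symmetrization by an independent copy. A \emph{box} in $E_1\times\cdots\times E_N$ is a product $B=B_1\times\cdots\times B_N$ of subsets having one or two elements. Its uniform law is denoted by $u_B$.

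\begin{lemma}\label{lem:box}
Let $E=E_1\times\cdots\times E_N$ be finite. If $u_B$ satisfies $\TT_F(C)$ for every box $B$, then every product probability measure $\mu$ on $E$ satisfies $\TT_F(2C)$.
\end{lemma}

\begin{proof}
Let $P$ be the Markov operator which, independently for each coordinate, keeps it with probability $1/2$ and otherwise resamples it from the corresponding marginal of $\mu$. Fix $\nu$ with $H(\nu|\mu)<\infty$. Let $X\sim\nu$ and $X'\sim\mu$ be independent, let $B:=\prod_j\{X_j,X_j'\}$, and let $\nu_B$ be the law of $X$ given $B$.

The point $X'$ is the antipode of $X$ in $B$, so the pairs $(X,X')$ and $(B,X)$ determine each other. Under $\mu\otimes\mu$, the first point is uniform given the box. The chain rule therefore gives
\[
H(\nu|\mu)=H(\nu\otimes\mu|\mu\otimes\mu)=h+\E\,H(\nu_B|u_B),
\]
where $h$ is the entropy of the law of $B$ relative to its law under $\mu\otimes\mu$.

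Given $B$, let $Y$ be uniform on $B$ and let $Y'$ be its antipode. By the same chain rule, the law of $(Y,Y')$ has entropy $h$ relative to $\mu\otimes\mu$. Both of its marginals equal $P\nu$. Since entropy relative to a product measure is superadditive, $h\geq2H(P\nu|\mu)$. Hence
\begin{equation}\label{eq:drop}
0\leq\E\,H(\nu_B|u_B)\leq H(\nu|\mu)-2H(P\nu|\mu).
\end{equation}
(That the right-hand side is non-negative is a case of Shearer's inequality.)

We have $\nu=\E\,\nu_B$ and $P\nu=\E\,u_B$. Couple $\nu_B$ and $u_B$ optimally in each box, in either direction, and condition on $B$ as well. By the assumption and \eqref{eq:drop},
\[
\max\big\{T_F(P\nu|\nu),T_F(\nu|P\nu)\big\}\leq C\big(H(\nu|\mu)-2H(P\nu|\mu)\big).
\]
We apply this to each $P^k\nu$ and write $H_k:=H(P^k\nu|\mu)$. Since $P^k\nu\to\mu$ in total variation, both costs between $P^k\nu$ and $\mu$ tend to $0$. By \eqref{eq:triangle}, each of $T_F(\mu|\nu)$ and $T_F(\nu|\mu)$ is thus at most
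\[
C\Big(\sum_{k\geq0}\sqrt{H_k-2H_{k+1}}\Big)^2
\leq C\Big(\sum_{k\geq0}2^{-k}\Big)\sum_{k\geq0}\big(2^kH_k-2^{k+1}H_{k+1}\big)\leq2CH_0 .
\]
A last use of \eqref{eq:triangle}, with $\mu$ as the intermediate measure, gives $\TT_F(2C)$.
\end{proof}

The second lemma concerns the cube $\{-1,1\}^N$. A \emph{decision tree} reads distinct coordinates of $x$ one after another, each chosen in view of the values already read, and then returns a value. Its leaves partition the cube into subcubes. On each leaf the returned value is constant, and the coordinates read are exactly the fixed coordinates of that leaf. Tail bounds for \emph{sums} of outputs, when each coordinate is read by few trees or functions, can be found in \cite{BIL12,GLSS15}. A transport inequality needs an additional hypothesis, which is (ii) below. We write $\E_Q$ for the uniform average over $Q$.

\begin{lemma}\label{lem:trees}
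For $a\in[n]$, let $F_a$ be computed by a decision tree on $\{-1,1\}^N$ which reads the set $I_a(x)\subset[N]$ on input $x$. Let $0<\delta<1<\rho$ and $\kappa:=(1+\delta)\rho$. Assume the following.
\begin{enumerate}
\item[(i)] For every $x$, each $j\in[N]$ belongs to at most $d$ of the sets $I_a(x)$.
\item[(ii)] For every subcube $Q$ whose set $J$ of free coordinates is not empty, some $j\in J$ satisfies
\[
\E_Q\sum_{a=1}^n\ind_{j\in I_a}\,\kappa^{|I_a\cap J|-1}\leq\beta .
\]
\end{enumerate}
Then the uniform law $\mu$ on $\{-1,1\}^N$ satisfies $\TT_F(C)$ with
\[
C=\frac d{4\delta}+\frac{2\kappa\beta}{(1-\delta)^2(\rho-1)} .
\]
\end{lemma}

\begin{proof}
We adapt the sequential coupling of \cite{Mar96}. Besides $X\sim\nu_1$ and $Y\sim\nu_2$ we construct an auxiliary vector $Z$, which has small biases and determines the order in which the coordinates are exposed.

\smallskip
\emph{The coupling.} Before step $t\in[N]$, the three vectors have been defined at the indices $j_1,\ldots,j_{t-1}$. Let $Q_t$ be the subcube of points that agree with $Z$ at these indices, and let $J_t$ be its set of free coordinates. Let $j_t$ be the smallest index provided by (ii) for $Q_t$.

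Let $u_t$ be the mean of coordinate $j_t$ under $\nu_1$ conditioned on the exposed values of $X$. Define $v_t$ in the same way from $\nu_2$ and $Y$. Let $w_t$ be the point of $[-\delta,\delta]$ closest to $u_t$. Draw $Z_{j_t}\in\{-1,1\}$ with mean $w_t$. Given $Z_{j_t}$, draw $X_{j_t}$ and $Y_{j_t}$ independently, each through the maximal coupling with $Z_{j_t}$, so that their means given the past are $u_t$ and $v_t$. Given the past, they differ from $Z_{j_t}$ with probabilities $|u_t-w_t|/2$ and $|v_t-w_t|/2$.

Let $\cG_t$ be generated by all values drawn in the first $t$ steps, and $\cF_t$ by those of $X$ and $Z$ only. The measure $\nu_1$ conditioned on the exposed values of $X$ is a $(\cG_t)$-martingale going from $\nu_1$ to the Dirac mass at $X$. Thus $X\sim\nu_1$, and likewise $Y\sim\nu_2$. Moreover $2^N\nu_1(X)=\prod_t(1+u_tX_{j_t})$, and similarly for $Y$. Take the expected logarithm and use $(1+u)\log(1+u)+(1-u)\log(1-u)\geq u^2$. This gives
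\begin{equation}\label{eq:chain}
\sum_t\E u_t^2\leq2H(\nu_1|\mu),\qquad\sum_t\E v_t^2\leq2H(\nu_2|\mu).
\end{equation}

The index $j_t$ and the law of $(X_{j_t},Z_{j_t})$ given $\cG_{t-1}$ are $\cF_{t-1}$-measurable. Consequently, for every $t$, the $\sigma$-fields $\cF_N$ and $\cG_t$ are independent given $\cF_t$. Each value of $Z_{j_t}$ has probability at least $(1-\delta)/2$ given $\cG_{t-1}$, so
\[
\PP\big(Y_{j_t}\neq Z_{j_t}\,\big|\,\cG_{t-1},X_{j_t},Z_{j_t}\big)\leq\frac{|v_t-w_t|}{1-\delta}.
\]
Using the conditional independence at times $t$ and $t-1$, we deduce that
\[
\PP\big(Y_{j_t}\neq Z_{j_t}\,\big|\,\cF_N\big)\leq q_t:=\frac{\E\big[|v_t-w_t|\,\big|\,\cF_{t-1}\big]}{1-\delta}.
\]
Since $|w_t|\leq|u_t|$, \eqref{eq:chain} and Minkowski's inequality yield
\begin{equation}\label{eq:q}
\sum_t\E q_t^2\leq\frac{2}{(1-\delta)^2}\,\cH_\mu(\nu_1,\nu_2).
\end{equation}

If $Y$ and $Z$ agree on $I_a(Z)$, then $F_a(Y)=F_a(Z)$. As $X$ and $Z$ are $\cF_N$-measurable, it follows that
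\begin{equation}\label{eq:split}
\PP\big(F_a(X)\neq F_a(Y)\,\big|\,\cF_N\big)^2\leq\ind_{F_a(X)\neq F_a(Z)}+\Big(\sum_t\ind_{j_t\in I_a(Z)}\,q_t\Big)^2 .
\end{equation}
We sum over $a$ and bound the expectations of the two terms.

\smallskip
\emph{The first term.} By (i), each coordinate at which $X$ and $Z$ differ accounts for at most $d$ indices $a$. Since $|u_t-w_t|=(|u_t|-\delta)_+\leq u_t^2/(4\delta)$,
\begin{equation}\label{eq:first}
\E\sum_a\ind_{F_a(X)\neq F_a(Z)}\leq\frac d2\sum_t\E|u_t-w_t|\leq\frac d{4\delta}H(\nu_1|\mu).
\end{equation}

\smallskip
\emph{The second term.} As $t$ runs over the times with $j_t\in I_a(Z)$, the numbers $|I_a(Z)\cap J_t|-1$ are distinct non-negative integers. By the Cauchy--Schwarz inequality,
\[
\sum_a\Big(\sum_t\ind_{j_t\in I_a(Z)}q_t\Big)^2\leq\frac\rho{\rho-1}\sum_tq_t^2R_t,
\qquad R_t:=\sum_a\ind_{j_t\in I_a(Z)}\,\rho^{|I_a(Z)\cap J_t|-1}.
\]
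Condition on $\cF_{t-1}$, and consider a leaf of the $a$-th tree which meets $Q_t$ and fixes $k$ coordinates of $J_t$. Whenever one of these coordinates is exposed, $Z$ takes the prescribed value with conditional probability at most $(1+\delta)/2$. So $Z$ falls in this leaf with probability at most $(1+\delta)^k2^{-k}$, whereas a uniform point of $Q_t$ does so with probability $2^{-k}$. Summing over the leaves and using the choice of $j_t$, we get
\[
\E[R_t|\cF_{t-1}]\leq(1+\delta)\,\E_{Q_t}\sum_a\ind_{j_t\in I_a}\kappa^{|I_a\cap J_t|-1}\leq(1+\delta)\beta .
\]
Since $q_t$ is $\cF_{t-1}$-measurable, the second term of \eqref{eq:split} contributes at most $\frac{\kappa\beta}{\rho-1}\sum_t\E q_t^2$. Together with \eqref{eq:q} and \eqref{eq:first}, this proves the lemma.
\end{proof}

We now return to permutations. Let $\cT$ be a cyclic $\ell$-local base and put $d:=2\ell-1\geq3$. Fix a box $B=B_2\times\cdots\times B_n$ in $O_2\times\cdots\times O_n$, and identify it with a cube whose coordinates are indexed by $J:=\{j:|B_j|=2\}$. For $j\in J$ and $B_j=\{i,i'\}$, let
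\[
D_j:=\{b:t_{i,j}(b)\neq t_{i',j}(b)\}=\supp(t_{i,j}^{-1}t_{i',j})\subset[j].
\]
Then $|D_j|\leq d$, because either both permutations move $j$ or one of them is the identity.

For $x=(i_2,\ldots,i_n)\in B$ and $a\in[n]$, the \emph{path} of $a$ is defined by $a_n:=a$ and $a_{j-1}:=t_{i_j,j}(a_j)$. It ends at $a_1=U_\cT(x)(a)=F_a(x)$. To follow the path, one needs to read $i_j$ only if $j\in J$ and $a_j\in D_j$. Hence $F_a$ is computed by a decision tree with
\[
I_a(x)=\{j\in J:a_j\in D_j\}.
\]
The map $a\mapsto a_j$ is a bijection, so each $j\in J$ lies in exactly $|D_j|\leq d$ of these sets. This is hypothesis (i).

The sets $I_a$ can be large. The next lemma shows that they are small on average. The reason is that a path sent to the point $j$ at step $j$ never moves again, and that the cycle $t_{i,j}^{-1}t_{i',j}$ connects all of $D_j$ to this exit.

\begin{lemma}\label{lem:energy}
Let $\lambda:=1+\frac3{5d^2}$. Then
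\[
\sum_{j\in J}\E_B\sum_{a=1}^n\ind_{j\in I_a}\,\lambda^{(|I_a|-1)/2}\leq2d\,|J| .
\]
\end{lemma}

\begin{proof}
Put $\eta:=\lambda-1$. For $j,b\in[n]$, define
\[
h_j(b):=\E_B\sum_a\ind_{a_j=b}\,\lambda^{|I_a\cap\{j+1,\ldots,n\}|}-1,
\qquad\mathcal E_j:=\sum_{b\leq j}h_j(b)^2 .
\]
The quantity under the expectation depends only on $i_{j+1},\ldots,i_n$, so it is independent of $i_j$. Note that $\mathcal E_n=0$.

If $j\notin J$, step $j$ only permutes the values of $h_j$ on $[j]$, and so $\mathcal E_{j-1}\leq\mathcal E_j$.

Let now $j\in J$, with $B_j=\{i,i'\}$, $t:=t_{i,j}$ and $t':=t_{i',j}$. The cycle $t^{-1}t'$ sends $i'$ to $i$. We can therefore list $D_j$ as $b_1=i,b_2,\ldots,b_p=i'$, with $2\leq p\leq d$, in such a way that
\[
c_k:=t'(b_k)=t(b_{k+1})\quad(1\leq k<p),\qquad t'(b_p)=t(b_1)=j .
\]
The set $[j-1]$ consists of $c_1,\ldots,c_{p-1}$ and of the points $t(b)=t'(b)$ with $b\in[j]\setminus D_j$. At the latter points, $h_{j-1}(t(b))=h_j(b)$. At the former,
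\begin{equation}\label{eq:rec}
h_{j-1}(c_k)=\lambda\,\frac{h_j(b_k)+h_j(b_{k+1})}2+\eta,\qquad1\leq k<p .
\end{equation}

Let $L:\R^p\to\R^{p-1}$ be the map that averages consecutive coordinates. The matrix $LL^{\mathsf T}$ is tridiagonal with entries $\frac14,\frac12,\frac14$, and its eigenvalues are $\cos^2(k\pi/2p)$, $1\leq k<p$. Using $\cos s\leq1-s^2/2+s^4/24$ and $d\geq3$, we find
\[
\|L\|\leq\cos\frac\pi{2d}\leq1-\frac6{5d^2}=1-2\eta,\qquad\text{so}\qquad\lambda\|L\|\leq1-\eta .
\]
Let $y_j$ be the Euclidean norm of $h_j$ on $D_j$. By \eqref{eq:rec} and the convexity of the square,
\[
\sum_{k<p}h_{j-1}(c_k)^2\leq\big((1-\eta)y_j+\eta\sqrt d\big)^2\leq(1-\eta)y_j^2+\eta d .
\]
Thus $\mathcal E_{j-1}\leq\mathcal E_j+\eta(d-y_j^2)$. Summing over $j$ and using $\mathcal E_n=0\leq\mathcal E_1$, we obtain $\sum_{j\in J}y_j^2\leq d|J|$. By the Cauchy--Schwarz inequality,
\[
\sum_{j\in J}\sum_{b\in D_j}\big(1+h_j(b)\big)\leq d|J|+\sqrt d\sum_{j\in J}y_j\leq2d|J| .
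\]
The left-hand side equals
\[
\E_B\sum_a\sum_{j\in I_a}\lambda^{|I_a\cap\{j+1,\ldots,n\}|}=\E_B\sum_a\sum_{k=0}^{|I_a|-1}\lambda^k .
\]
By the arithmetic-geometric mean inequality, this is at least $\E_B\sum_a|I_a|\lambda^{(|I_a|-1)/2}$, which is the quantity to be bounded.
\end{proof}

\begin{proof}[Proof of (a) in Theorem \ref{thm:main}]
Choose $\delta:=1/(12d^2)$ and $\rho:=1+1/(5d^2)$. Since $d\geq3$,
\[
\kappa=(1+\delta)\rho\leq1+\frac{0.29}{d^2}\leq\sqrt\lambda .
\]
A subcube of a box $B$, with set of free coordinates $J'$, is itself a box, and the sets attached to it are the $I_a\cap J'$. We apply Lemma \ref{lem:energy} to this box and pick the index $j\in J'$ with the smallest term. This gives hypothesis (ii) of Lemma \ref{lem:trees} with $\beta=2d$. Hence $u_B$ satisfies $\TT_F(C)$ with
\[
C=3d^3+\frac{20\kappa}{(1-\delta)^2}\,d^3\leq25d^3 .
\]
By Lemma \ref{lem:box}, every $\mu\in\cM_\cT$ satisfies $\TT(50d^3)$. For $\ell=2$ this constant is $1350$.
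\end{proof}

\begin{proof}[Proof of (b) in Theorem \ref{thm:main}]
We may assume $K_n\geq1$. Write $\cH:=\cH_\mu(\nu_1,\nu_2)$, and let $\zeta:=(1-\nu_2/\nu_1)_+$ on the support of $\nu_1$. Norms are taken in $L^2(\nu_1)$. Marton's inequality for a single coordinate (see \cite{Mar96,Dem97}, or \cite[Lemma 2.2]{Sam17} for its dual form) holds for any reference measure $\mu$ and states that
\begin{equation}\label{eq:marton}
\|\zeta\|^2\leq2\cH .
\end{equation}
Under the maximal coupling, $\PP(X\neq Y|X)=\zeta(X)$. This proves $\TT(2n)$.

Let $R:=(2\ell-1)\sqrt{K_n}$. By Theorem \ref{thm:sam}(a), there is a coupling $\pi$ of $\nu_1$ and $\nu_2$ whose mean displacement $\Delta(x):=\sum_yd_H(x,y)\pi(x,y)/\nu_1(x)$ satisfies
\begin{equation}\label{eq:Delta}
\|\Delta\|^2\leq2R^2\cH .
\end{equation}
We concatenate the short jumps of $\pi$, so that less mass has to move. Let
\[
o(x):=\sum_{y\neq x}\pi(x,y),\qquad\iota(x):=\sum_{y\neq x}\pi(y,x)
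\]
be the masses leaving and entering $x$, so that $o-\iota=\nu_1-\nu_2$. When $o(x)>0$, let $k(x,y):=\ind_{y\neq x}\pi(x,y)/o(x)$ and $D(x):=\sum_yk(x,y)d_H(x,y)\geq1$. Otherwise set $k(x,\cdot):=0$ and $D(x):=1$. In both cases $oD=\nu_1\Delta$. Define
\[
s:=\min(o,\iota)\,\frac R{R+D},\qquad\theta:=\frac s\iota,\qquad p:=\frac{o-s}{\nu_1},
\]
with the convention $0/0=0$.

A particle starts at $X\sim\nu_1$. It makes a first jump with probability $p(X)$, and otherwise stops. Each time it lands at a point $y$, it jumps again with probability $\theta(y)$, and otherwise stops. All jumps follow the kernel $k$. Since $\theta\leq R/(R+1)$, the particle stops almost surely, at some point $Y$.

The expected number $e(x)$ of jumps from $x$ solves $e=o-s+\theta\cdot(ek)$, where $(ek)(y):=\sum_xe(x)k(x,y)$. The right-hand side is a strict contraction in $e$ for the $\ell^1$ norm, and $o$ is a fixed point because $ok=\iota$. Hence $e=o$, and $Y$ has law $\nu_1-o+\iota=\nu_2$.

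After any landing, the expected length still to be travelled is at most $R$. This follows from $\theta(D+R)\leq R$, by induction on the number of further jumps counted. Therefore, at every starting point,
\[
\PP(X\neq Y|X)\leq p,\qquad\E[d_H(X,Y)|X]\leq p(D+R)\leq\Delta+Rp .
\]
Also $o-s\leq(o-\iota)_++oD/R$, that is, $p\leq\zeta+\Delta/R$. It follows that
\begin{align*}
\sum_a\PP\big(X(a)\neq Y(a)\,\big|\,X\big)^2&\leq\PP(X\neq Y|X)\,\E[d_H(X,Y)|X]\\
&\leq(\zeta+\Delta/R)(2\Delta+R\zeta).
\end{align*}
By \eqref{eq:marton} and \eqref{eq:Delta}, the two factors have norms at most $2\sqrt{2\cH}$ and $3R\sqrt{2\cH}$. Thus $\wideparen{T}_2(\nu_2|\nu_1)\leq12R\,\cH$.
\end{proof}

\section{Lower bounds for general local bases}

In both parts of Theorem \ref{thm:lower} we exhibit two large sets that are far apart for a weighted Hamming distance.

\begin{lemma}\label{lem:sep}
Let $\mu(A),\mu(A')\geq1/100$, and let $w\in\R_+^n$ be such that
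\[
\sum_aw_a\ind_{\sigma(a)\neq\tau(a)}\geq1\qquad\text{for all }\sigma\in A,\ \tau\in A' .
\]
Then $f(\cdot,A')\geq|w|_2^{-2}$ on $A$, and $\mu$ satisfies $\TT(C)$ only if $C\geq|w|_2^{-2}/20$.
\end{lemma}

\begin{proof}
For the first claim, average over $\tau$ and use the Cauchy--Schwarz inequality. Then $\TT(C)$ gives $|w|_2^{-2}\leq\wideparen{T}_2(\mu_{A'}|\mu_A)\leq4C\log100\leq20C$.
\end{proof}

From now on, we identify $\{0,1\}^N$ with $\F_2^N$ and write $|x|$ for the number of ones in $x$. Let
\[
\Lambda_-:=\{x:|x|\leq N/2-\sqrt N\},\qquad\Lambda_+:=\{x:|x|\geq N/2\}.
\]
Then $|x-y|\geq\sqrt N$ for $x\in\Lambda_-$ and $y\in\Lambda_+$. By the central limit theorem, both sets have density at least $0.02$ when $N$ is large.

For part (a), we show that a $3$-local base can simulate any sequence of optional transpositions while recording which of them were performed. The following lemma, proved in the Appendix, provides the sequence.

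\begin{lemma}\label{lem:swaps}
Let $D$ be a large integer, $m:=D^{10}$ and $N:=D^{11}$. There exist transpositions $s_1,\ldots,s_N$ of $[m]$ and a set $W\subset\{0,1\}^N$ of density at least $0.99$ such that the permutations $\pi_x:=s_1^{x_1}\cdots s_N^{x_N}$ satisfy
\[
d_H(\pi_x,\pi_y)\geq\sqrt N/6\qquad\text{whenever }x\in W\text{ and }\sqrt N\leq|x-y|\leq10^{-5}D^6 .
\]
\end{lemma}

\begin{proof}[Proof of (a) in Theorem \ref{thm:lower}]
Take $D:=\lfloor(n/4)^{1/11}\rfloor$, so that $m+3N\leq n$. For the alternating group, $O_2=\{2\}$ and $O_j=[j]$ for $j\geq3$. A $3$-local base is thus obtained by choosing, for all $i<j$ with $j\geq3$, any $3$-cycle of $[j]$ that sends $i$ to $j$. We write $(a\ b\ c)$ for the cycle $a\mapsto b\mapsto c\mapsto a$.

For $k\in[N]$, let $u=u_k:=m+3k-2$, $v:=u+1$, $z:=u+2$, and write $s_k=(a\ b)$. We prescribe
\[
t_{u,v}:=(u\ v\ a),\qquad t_{a,v}:=(a\ v\ b),\qquad t_{v,z}:=(v\ z\ a),
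\]
and complete the base arbitrarily. This base is not cyclic, since $t_{u,v}^{-1}t_{a,v}=(a\ u)(b\ v)$.

For each $k$, let $\hat\nu_v$ be uniform on $\{u,a\}$ and let $\hat\nu_z$ be the Dirac mass at $v$. For every other $j$, let $\hat\nu_j$ be the Dirac mass at $j$. The $k$-th block then contributes one of the two factors
\[
t_{u,v}\,t_{v,z}=(u\ v\ z),\qquad t_{a,v}\,t_{v,z}=(a\ b)(v\ z),
\]
which we label by $x_k=0$ and $x_k=1$. So the resulting measure $\mu\in\cM_\cT$ is uniform on a family $(\sigma_x)_{x\in\{0,1\}^N}$ with two properties: $\sigma_x$ coincides with $\pi_x$ on $[m]$, and $\sigma_x(u_k)=u_k$ if and only if $x_k=1$.

Give weight $6/\sqrt N$ to the points of $[m]$, weight $10^5D^{-6}$ to the points $u_k$, and weight $0$ to the others. Let $x\in\Lambda_-\cap W$ and $y\in\Lambda_+$. If $|x-y|\leq10^{-5}D^6$, the points of $[m]$ contribute at least $1$ to the weighted distance between $\sigma_x$ and $\sigma_y$, by Lemma \ref{lem:swaps}. Otherwise the points $u_k$ do. Since $|w|_2^2=(36+10^{10})/D$, Lemma \ref{lem:sep} gives the result.
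\end{proof}

Part (b) uses sparse parity checks at many scales. The next lemma is also proved in the Appendix.

\begin{lemma}\label{lem:codes}
There is an absolute constant $r_0$ such that the following holds for all integers $r,N$ with $r_0\leq r\leq\sqrt N$. There exist an $m\times N$ matrix $\Phi$ over $\F_2$, with $m\leq128N$ and at most $6r$ ones in each column, and a vector $w\in\R_+^m$, such that
\[
|w|_2^2\leq\frac{10^5N^{24/r}}{r\sqrt N}\qquad\text{and}\qquad\sum_{i=1}^mw_i\ind_{(\Phi x)_i=1}\geq1\quad\text{whenever }|x|\geq\sqrt N .
\]
\end{lemma}

\begin{proof}[Proof of (b) in Theorem \ref{thm:lower}]
Let $N:=\lfloor n/258\rfloor$ and $r:=\min(\lfloor\ell/14\rfloor,\lfloor\sqrt N\rfloor)$. We take $r_0$ so large that $\Lambda_-$ has density at least $0.02$ for $N\geq r_0^2$.

If $r<r_0$, then $\ell$ or $n$ is bounded by an absolute constant. So is $n^{-c'/\ell}\min(\ell\sqrt n,n)$, provided that $c'\geq7r_0$. The group generated by one transposition then gives the claim, since it requires $C\geq1/20$ by Lemma \ref{lem:sep}.

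Assume now $r\geq r_0$, and take $\Phi$ and $w$ from Lemma \ref{lem:codes}. For $x\in\F_2^N$, let $\sigma_x$ exchange $2i-1$ and $2i$ exactly when the $i$-th coordinate of $(\Phi x,x)\in\F_2^{m+N}$ equals $1$, and let it fix all other points. Since $2(m+N)\leq n$, these permutations form an abelian subgroup $G$ of $S_n$.

The only non-trivial orbits $O_j$ are $O_j=\{j-1,j\}$ for $j=2(m+k)$, $k\in[N]$. For such $j$, put $t_{j-1,j}:=\sigma_{e_k}$, where $e_k$ is the $k$-th basis vector. This element lies in $G_j$ and has degree at most $2(6r+1)\leq\ell$. Thus $G$ has an $\ell$-local base.

Apply Lemma \ref{lem:sep} to the images of $\Lambda_-$ and $\Lambda_+$, with weight $w_i$ on the point $2i$ for $i\leq m$ and weight $0$ elsewhere. It shows that the uniform law on $G$ satisfies $\TT(C)$ only if
\[
C\geq\frac{r\sqrt N}{2\cdot10^6\,N^{24/r}} .
\]
Here $r\sqrt N$ is at least an absolute multiple of $\min(\ell\sqrt n,n)$. The factor $N^{24/r}$ is bounded if $r=\lfloor\sqrt N\rfloor$, and is at most $n^{672/\ell}$ if $r=\lfloor\ell/14\rfloor$.
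\end{proof}

\section{Appendix}

Both constructions are probabilistic. The first one uses the familiar link between a product of transpositions and the graph that they span (see for example \cite{BD06}). The second one uses the unique-neighbour property of sparse random matrices, as in the theory of expander codes \cite{SiSp96}.

\begin{proof}[Proof of Lemma \ref{lem:swaps}]
Choose $s_1,\ldots,s_N$ independently and uniformly. Fix $x$, and set
\[
g_k:=s_1^{x_1}\cdots s_{k-1}^{x_{k-1}},\qquad\tau_k:=g_ks_kg_k^{-1}.
\]
The transpositions $\tau_1,\ldots,\tau_N$ are again independent and uniform. We view them as the edges of a multigraph $\Gamma_x$ on $[m]$. The product $g_ks_k^{y_k}$ equals $g_{k+1}$ if $y_k=x_k$, and $\tau_kg_{k+1}$ otherwise. Hence, if $y$ differs from $x$ exactly at $k_1<\cdots<k_q$,
\begin{equation}\label{eq:prod}
\pi_y\pi_x^{-1}=\tau_{k_1}\cdots\tau_{k_q}.
\end{equation}

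Call $x$ \emph{good} if $\Gamma_x$ has at most $D^3$ pairs of parallel edges and if every set of $v$ vertices, $2\leq v\leq10^{-4}D^6$, spans fewer than $4v/3$ edges. The expected number of parallel pairs is $\binom N2/\binom m2\leq2D^2$, so the first condition fails with probability at most $2/D$. For a given $v$ and $h:=\lceil4v/3\rceil$, the second one fails with probability at most
\[
\binom mv\binom Nh\Big(\frac vm\Big)^{2h}\leq\Big(\frac{em}v\Big)^v\Big(\frac{eDv}m\Big)^{4v/3}=\Big(\frac{e^7v}{D^6}\Big)^{v/3}.
\]
This bound is at most $(0.11)^{v/3}$ and tends to $0$ for each $v$. Its sum over $v$ therefore tends to $0$ as $D\to\infty$. So, for large $D$, we can fix $s_1,\ldots,s_N$ such that the set $W$ of good points has density at least $0.99$.

Let $x\in W$ and $\sqrt N\leq q=|x-y|\leq10^{-5}D^6$. Consider a connected component of the multigraph formed by the edges in \eqref{eq:prod}, with $v$ vertices and $h$ edges. Then $2\leq v\leq2q$, so $h<4v/3$. Multiply its transpositions in order, starting from the identity on its $v$ vertices. Exactly $v-1$ of them join two components of the graph formed by the earlier ones, and each of those merges two cycles. Each of the others creates at most one new cycle. The product thus has at most $h-v+2$ cycles, and it moves at least $2v-2-h$ points.

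We have $2v-2-h\geq h/5$ unless $v=h=2$. Indeed, for $v\geq5$ this follows from $6h/5<8v/5\leq2v-2$, and for $v=2,3,4$ it follows from $h\leq1,3,5$ respectively. At most $D^3$ components have $v=h=2$, and different components act on disjoint sets. Since $\sqrt N=D^{11/2}$, we conclude that $d_H(\pi_x,\pi_y)\geq(q-2D^3)/5\geq\sqrt N/6$ for large $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:codes}]
We take $r_0\geq200$ large; then $N\geq r_0^2$ is large too. The matrix $\Phi$ is a stack of blocks $\Phi_0,\ldots,\Phi_S$. Each block handles one range of values of $|x|$, and $w$ is constant on each block.

\smallskip
\emph{First case: $r\leq N^{1/20}$.} Put $M:=16N^{8/r}$, $K:=r\sqrt N/(8M^3)$ and, for $s\geq0$,
\[
M_s:=M^{(4/3)^s},\qquad r_s:=\lceil(3/4)^sr\rceil,\qquad k_s:=\sqrt N\,(M_s/M)^6 .
\]
Then $k_0=\sqrt N$, and
\begin{equation}\label{eq:scales}
k_{s+1}=k_sM_s^2,\qquad M_s\geq16N^{8/r_s},\qquad(M_s/M)^3\geq M^s .
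\end{equation}
Let $S$ be the first index with $k_S^2\geq NK$. The last block $\Phi_S$ is the $N\times N$ identity matrix, with weight $1/k_S$. It handles all $x$ with $|x|\geq k_S$, and it contributes at most $1/K$ to $|w|_2^2$.

For $s<S$, the block $\Phi_s$ has $m_s:=\lceil r_sk_sM_s^3\rceil$ rows. Its columns are independent, and each of them is a sum of $r_s$ independent uniform basis vectors of $\F_2^{m_s}$. If $1\leq|x|=k\leq k_{s+1}$, then $\Phi_sx$ is a sum of $q:=r_sk$ such vectors. Given the previous ones, each of them repeats an earlier vector with probability at most $q/m_s\leq1/M_s$. By \eqref{eq:scales}, the probability of at least $q/4$ repetitions is at most
\[
2^qM_s^{-q/4}\leq N^{-2k}.
\]
If there are fewer repetitions, then $|\Phi_sx|\geq q/2$. Since $\sum_{k\geq1}\binom NkN^{-2k}<1$, we can fix $\Phi_s$ so that $|\Phi_sx|\geq r_s|x|/2$ whenever $|x|\leq k_{s+1}$. With the weight $2/(r_sk_s)$, this block handles the range $k_s\leq|x|\leq k_{s+1}$. Its contribution to $|w|_2^2$ is
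\[
\frac{4m_s}{(r_sk_s)^2}\leq\frac{8M_s^3}{r_sk_s}=\frac1K\cdot\frac r{r_s}\Big(\frac M{M_s}\Big)^3\leq\frac{12^{-s}}K .
\]
Altogether $|w|_2^2\leq3/K\leq10^5N^{24/r}/(r\sqrt N)$.

It remains to count the ones and the rows. For $s<S$ we have
\[
N^{32s/r}\leq(M_s/M)^{12}<K\leq N .
\]
Hence $S\leq r$, and a column has at most $4r+S+1\leq6r$ ones. Next, $m_s\leq2r\sqrt NM^3(M_s/M)^9$. These bounds at least double from one value of $s$ to the next, and for $s<S$ they do not exceed
\[
2r\sqrt NM^3K^{3/4}\leq(r\sqrt N)^{7/4}M^{3/4}=8r^{7/4}N^{7/8+6/r}\leq8N .
\]
So $\Phi$ has at most $17N$ rows.

\smallskip
\emph{Second case: $N^{1/20}<r\leq\sqrt N$.} Let $m_s:=2^s\lceil r\sqrt N\rceil$, and let $S$ be the first index with $m_S\geq32N$. Then $\sum_{s\leq S}m_s\leq128N$ and $S\leq\log_2(64N)$. Put $k_0:=\sqrt N$, and $k_s:=m_s/(64\log N)$ for $s\geq1$. Let $\Phi_s$ have $m_s$ rows and independent entries, equal to $1$ with probability $1/k_s\leq1/2$. Give it the weight $4/m_s$. Then
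\[
|w|_2^2=\sum_{s\leq S}\frac{16}{m_s}\leq\frac{32}{r\sqrt N}.
\]
The expected number of ones in a column of $\Phi$ is at most $r+1+64S\log N\leq2r$. By Chernoff's bound, some column has more than $6r$ ones with probability at most $Ne^{-2r}$.

Let $V(k)$ be the number of vectors with at most $k$ ones. Assign each $x$ with $|x|\geq\sqrt N$ to the first $s$ such that $V(|x|)\leq e^{m_s/32}$. This index is at most $S$, and at most $e^{m_s/32}$ vectors are assigned to $s$. Every such vector satisfies $|x|\geq k_s$: this is clear for $s=0$, and for $s\geq1$ it follows from $N^{|x|}\geq V(|x|)>e^{m_s/64}$. The coordinates of $\Phi_sx$ are therefore independent and equal to $1$ with probability
\[
\frac{1-(1-2/k_s)^{|x|}}2\geq\frac{1-e^{-2}}2>0.43 .
\]
By Hoeffding's inequality, $\PP(|\Phi_sx|<m_s/4)\leq e^{-m_s/16}$. Thus $\Phi$ has all the required properties outside an event of probability at most $Ne^{-2r}+\sum_se^{-m_s/32}$, which is less than $1$ for large $N$.
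\end{proof}

\end{document}
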